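\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\dee{\partial}
\renewcommand\O{\Omega}
\newcommand\Obar{\overline{\Omega}}
\newcommand\Ohat{\widehat\Omega}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\begin{document}

\title[Ahlfors maps on finite Riemann surfaces]
{Ahlfors maps, algebraic functions, and the smoothness of the
Carath\'eodory metric on finite Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell proved that the Ahlfors maps and the Carath\'eodory metric of a
finitely connected plane domain are given by rational formulas in two
Ahlfors maps, and he asked about finite Riemann surfaces. It is shown
that both objects are algebraic on every finite Riemann surface, with
an explicit bound on the degree of the metric, and that Bell's formulas
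hold locally wherever the Ahlfors map has maximal degree. The metric is
always $C^{1,1}$, but it can fail to be $C^2$ in every topological type
of positive genus. The rational formula for the maps is false on almost
every surface of positive genus, and the extremal maps for the
Carath\'eodory distance form a smooth family exactly when the surface
is planar.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
One Riemann map of a simply connected domain determines all the others,
since any two differ by an automorphism of the disc. Bell
\cite[Theorem~3.1]{B3} found the counterpart of this fact for a finitely
connected plane domain with no point boundary components. There are two
points $a$ and $b$ such that the Ahlfors maps $f_w$ and the density $\rho$
of the Carath\'eodory metric satisfy
\begin{align}
f_w(z)&=\lambda(w)R\bigl(f_a(z),f_b(z),f_a(w),f_b(w),
\overline{f_a(w)},\overline{f_b(w)}\bigr),\label{e1.1}\\
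\rho(w)&=|f_a'(w)|\,\bigl|Q\bigl(f_a(w),f_b(w),
\overline{f_a(w)},\overline{f_b(w)}\bigr)\bigr|,\label{e1.2}
\end{align}
with $R$ and $Q$ rational and $|\lambda|=1$. Both objects are real
analytic. Bell asked whether there are similar formulas on a finite
Riemann surface, say of genus $p$ with $n$ boundary curves. The double
of such a surface has genus $g=2p+n-1$.

In this paper, I show that there are always algebraic formulas. On every
finite Riemann surface, $f_w(z)$ is an algebraic function of $f_a(z)$,
$f_a(w)$, and $\overline{f_a(w)}$, and $\rho$ is a $C^{1,1}$ function
satisfying an equation
$$\rho^{2N}+Q_1\rho^{2N-2}+\dots+Q_N=0,\qquad N\le 8^g,$$
with rational coefficients (Theorem~\ref{thm2}). Formulas (\ref{e1.1})
and (\ref{e1.2}) themselves hold on each component of the set of points
$w$ where $f_w$ has the largest possible degree, $g+1$
(Theorem~\ref{thm3}). When $p=0$ this set is the whole surface, and
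Bell's theorem is recovered.

The rest of the paper shows that the planar statement cannot be kept
when $p\ge1$. If even one Ahlfors map has degree $g+1$, then $\rho$ is not
$C^2$, and this happens in every topological type (Theorem~\ref{thm4}).
By contrast, Suita \cite{Su} proved that $\rho$ is real analytic on every
plane domain. Formula (\ref{e1.1}) fails on almost every surface of each
type with $p\ge1$ (Theorem~\ref{thm5}). Finally, the extremal maps for the
Carath\'eodory distance depend smoothly on the two points if and only if
$p=0$ (Theorem~\ref{thm6.1}), and when $n=1$ the same is true of the
dependence of the Ahlfors map on its base point (Theorem~\ref{thm6.2}).

The closest earlier work on surfaces is due to Yamada \cite{Y1,Y2} and
Gouma \cite{Go}. They studied how the degree of $f_w$ varies with $w$ when
the double is hyperelliptic, and their work already shows that the degree
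can jump. Yamada \cite{Y2} also studied maps of maximal degree on general
surfaces. Bell \cite{B2} carried many of his results about kernel
functions over to finite Riemann surfaces. A long history of the subject
can be found in Gabard \cite{Gab}.

\section{The general case}
\label{sec2}
Throughout, $\O$ is a finite Riemann surface of type $(p,n)$, that is,
the interior of a compact connected bordered surface of genus $p$ with
$n\ge1$ boundary curves. Up to conformal equivalence, Bell's domains are
the case $p=0$. Let $z\mapsto z^*$ be the reflection of the double $\Ohat$,
so that $\Ohat=\O\cup b\O\cup\O^*$. If $\phi$ is a meromorphic function
or differential on $\Ohat$, let $\phi^\#$ be the conjugate of its pullback
by the reflection. It is meromorphic and equals $\bar\phi$ along $b\O$.
We write $K$ for the canonical class, $\sim$ for linear equivalence, and
$h^0$ for the dimension of the space of sections of a divisor class.

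Every divisor class contains a divisor supported in $\O^*$, because the
divisors of degree zero supported there give a subgroup of the Jacobian
with nonempty interior. So we may fix a meromorphic differential
$\vartheta$ on $\Ohat$ with no zeroes or poles on $\Obar$, and put
$h'=dh/\vartheta$. The Ahlfors map $f_w$ is the holomorphic map of $\O$
into the unit disc for which $\rho(w)=f_w'(w)$ is positive and maximal,
and the Carath\'eodory metric is $\rho|\vartheta|$. Replacing $\vartheta$
by $q\vartheta$ divides $\rho$ by $|q|$ and multiplies $f_w$ by
$q(w)/|q(w)|$, which affects none of our theorems.

Call a function of $w$ {\it rational\/} if it has the form $Q(w,w^*)$
with $Q$ meromorphic on $\Ohat^2$. Equivalently, it is a rational
combination of two generators of the function field of $\Ohat$ (a
primitive pair) and their conjugates. Formula (\ref{e1.1}) implies
\begin{equation}
f_w(z)=\lambda(w)R(z,w,w^*),\qquad |\lambda|=1,\quad
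R\text{ meromorphic on }\Ohat^3,
\label{e2.1}
\end{equation}
and the two are equivalent if $f_a,f_b$ is a primitive pair. Such
identities are required only for $(w,w^*)$ outside some algebraic curve
in $\Ohat^2$. This excludes a nowhere dense set of points $w$.

Say that a meromorphic differential $\omega$ on $\Ohat$ is {\it positive
at $w$\/} if its only poles are simple ones at $w$ and $w^*$, with residues
$1$ and $-1$, and $\omega/i\ge0$ along $b\O$. Then $\omega^\#=-\omega$, so
the $2g$ zeroes of $\omega$ are placed symmetrically. We rely on the
following theorem of Ahlfors \cite{A} (see also Royden \cite{Ro}).
{\it The map $f_w$ is unique, and it extends meromorphically to $\Ohat$
with modulus one on $b\O$. If its zero divisor is written $w+D$, then some
differential $\omega$ positive at $w$ vanishes on $D$. The same statements
hold for the map $h$ into the disc with $h(v)=0$ and $h(w)>0$ maximal,
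where $v\ne w$, if its zero divisor is written $v+D$.} Thus
\begin{equation}
\dv f_w=w+D-w^*-D^*,\qquad \dv\omega=D+D^*+E-w-w^*,
\label{e2.2}
\end{equation}
where $D$ and $E$ are effective and do not contain $w$. In particular,
$n\le\deg f_w\le g+1$. The same bounds hold for $h$. By uniqueness and
normal families, the extremal maps depend continuously on the points.

We first show that the family $f_w$ is semialgebraic (see
\cite[Chapter~2]{BCR} for the facts used here). The projective curve
$\Ohat$ is a real algebraic set, its meromorphic functions are
semialgebraic, and so is $\O=\{|f_a|<1\}$, where $a$ is any point of $\O$.
Let $V$ be the finite dimensional space of meromorphic functions whose
only pole is one of order at most $2g+1$ at a fixed point of $\O^*$. By
Riemann--Roch, every function of degree at most $g+1$ is a quotient
$s_1/s_2$ of elements of $V$. Hence $f_w$ is the unique solution of its
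extremal problem among such quotients with $|s_1|\le|s_2|$ on $\O$. This
is a first order description, so the Tarski--Seidenberg theorem shows
that $f_w(z)$ and $\rho(w)$ are semialgebraic.

The coefficients of $s_1$ and $s_2$ can be chosen as semialgebraic
functions of $w$. There are then finitely many connected open sets, with
dense union, on each of which these coefficients are real analytic and
algebraic over $\C(f_a(w),\overline{f_a(w)})$. The elements of $V$ are
algebraic over $\C(f_a)$. So $f_w(z)$ satisfies a polynomial equation on
each of the open sets. Multiplying the polynomials and using continuity,
we get $P\ne0$ with
\begin{equation}
P\bigl(f_w(z),f_a(z),f_a(w),\overline{f_a(w)}\bigr)=0
\qquad\text{on }\O\times\O.
\label{e2.3}
\end{equation}

For the metric we can be much more explicit. Let $w\ne\zeta$ be points of
$\Ohat$ at which $\vartheta$ and $\vartheta^\#$, respectively, are regular
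and nonzero. Consider the triples $(\phi,\psi,\eta)$ of meromorphic
differentials of the following kind. The only pole of $\phi$ is at $w$,
with principal part $dt/t^2$, where $dt=\vartheta$ and $t(w)=0$. The
differential $\psi$ satisfies the same condition with $\zeta$ and
$\vartheta^\#$ in place of $w$ and $\vartheta$. The differential $\eta$
has at most simple poles at $w$ and $\zeta$ and no others. The triples
form an affine space of dimension $3g+1$. Since $h^0(2K+2w+2\zeta)=3g+1$,
the condition
\begin{equation}
\phi\psi+\eta^2=0
\label{e2.4}
\end{equation}
is a system of $3g+1$ equations of degree at most two. By B\'ezout's
theorem in the form \cite[Example~8.3.6]{Fu}, the solution set has at most
$2^{3g+1}$ irreducible components. Let $r$ be the residue of $\eta$ at $w$.
When $\zeta=w^*$, (\ref{e2.2}) provides the solution
$$\phi=\rho(w)\,\omega/f_w,\qquad \psi=\phi^\#=-\rho(w)f_w\,\omega,\qquad
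\eta=\rho(w)\,\omega,$$
for which $r=\rho(w)$.

The solutions need not be isolated, but $r$ is constant on each component.
To see this, take a solution with $r\ne0$ and a tangent vector
$(\dot\phi,\dot\psi,\dot\eta)$ to the solution set there. Note that
$\dot\phi$ and $\dot\psi$ are holomorphic. The function
$f=\eta/\phi=-\psi/\eta$ has a zero at $w$ and a pole at $\zeta$, and
differentiating (\ref{e2.4}) gives
$$2\dot\eta=f\dot\phi-\dot\psi/f.$$
A pole of $\dot\psi/f$ must be a zero of $f$. There $f\dot\phi$ is regular,
so the point is a pole of $\dot\eta$ and can only be $w$. By the residue
theorem, $\dot\psi/f$ has residue zero at $w$. Hence $\dot r=0$.

The system is symmetric under $\eta\mapsto-\eta$, so $r^2$ takes at most
$2^{3g}$ nonzero values. It also depends algebraically on $(w,\zeta)$. The
points $(w,\zeta,r^2)$ with $r\ne0$ therefore form a constructible set
with at most $8^g$ points over each $(w,\zeta)$. Off a curve in $\Ohat^2$,
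such a set is the zero set of a monic polynomial in $r^2$ of degree at most
$8^g$ with meromorphic coefficients. Setting $\zeta=w^*$ gives an equation
for $\rho^2$.

Last, we trap $\rho$ between two smooth functions. Let $\Delta$ be a small
coordinate disc in $\O$, and let $\O_1\ne\Ohat$ be a connected open
neighborhood of $\Obar$. The second Cousin problem is solvable on
$\O_1\times\Delta$, which is Stein and has no second cohomology. So there
is a holomorphic function $\mu(z,w)$ on it whose divisor is the diagonal,
and we may arrange that $\mu(\cdot,w)'=1$ at $w$. For $w_0\in\Delta$,
take $\omega$ as in (\ref{e2.2}) at $w_0$ and define $H$ by
$$H\vartheta=\rho(w_0)\,\mu(\cdot,w_0)^2\,\omega/f_{w_0}.$$
Then $H$ is holomorphic on $\Obar$ and $H(w_0)=1$. The only pole of
$f_wH\vartheta/\mu(\cdot,w)^2$ in $\Obar$ is at $w$, with residue
$\rho(w)H(w)$. Consequently
$$\operatorname{Re}f_{w_0}'(w)\le\rho(w)\le
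\frac1{2\pi|H(w)|}\int_{b\O}\frac{|H\vartheta|}{|\mu(\cdot,w)|^2}.$$
Both are equalities at $w=w_0$, since $\int_{b\O}|\omega|=2\pi$. As $w_0$
ranges over a compact subset of $\Delta$, the $L^1(b\O)$ norm of $H$ stays
bounded. By Cauchy estimates, the two outer functions have uniformly bounded
second derivatives on a disc of fixed radius about $w_0$. They have the same
first order Taylor polynomial at $w_0$, and $\rho$ differs from it by at
most $C|w-w_0|^2$ with $C$ independent of $w_0$. This makes $\rho$
differentiable with locally Lipschitz gradient. Our findings are collected
in the following theorem.

\begin{thm}
\label{thm2}
Let $\O$ be any finite Riemann surface, let $g$ be the genus of its
double, and let $a\in\O$. The family of Ahlfors maps is semialgebraic and
satisfies a nontrivial polynomial identity (\ref{e2.3}). The density $\rho$
of the Carath\'eodory metric is semialgebraic and locally $C^{1,1}$, and
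$$\rho^{2N}+Q_1\rho^{2N-2}+\dots+Q_N=0$$
for some $N\le8^g$ and some rational functions $Q_j$.
\end{thm}

\section{The case of maximal degree}
\label{sec3}
Let $U$ be the set of $w\in\O$ with $\deg f_w=g+1$. On $U$ there is a
substitute for Garabedian's expression \cite{Gar} of the Ahlfors map as a
quotient of two kernels. The idea of using half order differentials for
this purpose is not new; see Fay \cite[Chapter~VI]{Fa} and compare Yamada
\cite{Y2}. We give the details because we shall also need the quotient at
points outside $U$.

Let $w_1\in U$. Then $E=0$ in (\ref{e2.2}), so the class $\kappa$ of
$D^*-w_1\sim D-w_1^*$ is invariant under reflection and satisfies
$2\kappa=K$. If $k$ is a meromorphic function with $\dv k\ge w_1-D^*$, then
$kk^\#\omega$ is holomorphic, so $\int_{b\O}|k|^2\omega=0$ and $k=0$. Thus
\begin{equation}
h^0(D^*-w_1)=0.
\label{e3.1}
\end{equation}
A class with $2\kappa=K$ and $h^0(\kappa)=0$ has a Szeg\H o kernel
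$S(z,\zeta)$ on $\Ohat^2$ (see \cite[Chapter~II]{Fa}). This is an
antisymmetric section of $\kappa$ in each variable, holomorphic off the
diagonal, and equal to
$\bigl((z-\zeta)^{-1}+O(z-\zeta)\bigr)\sqrt{dz}\sqrt{d\zeta}$ near the
diagonal. The zero divisor $A(\zeta)$ of $S(\cdot,\zeta)$ has degree $g$
and is the only effective divisor in the class $\kappa+\zeta$. Hence
$A(\zeta^*)=A(\zeta)^*$ and $A(w_1)=D^*$.

Choose a meromorphic section $\sigma$ of $\kappa$ with divisor in $\O^*$,
and take $\vartheta=\sigma^2$. Since $\kappa$ is invariant under
reflection, $\vartheta^\#=\tilde\sigma^2$ for a meromorphic section
$\tilde\sigma$ of $\kappa$. For {\it every\/} $w\in\O$, put
$$\phi_w=\frac{S(\cdot,w)^2}{\sigma(w)^2},\qquad
F_w=i\,\frac{S(\cdot,w^*)\,\sigma(w)}{S(\cdot,w)\,\tilde\sigma(w^*)}.$$
The divisor of $F_w$ is $w+A(w)^*-w^*-A(w)$. A comparison of divisors and
principal parts shows that $F_w^2\phi_w=-\phi_w^\#$. So $|F_w|=1$ and
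$F_w\phi_w=\pm i|\phi_w|$ along $b\O$. The boundary zeroes of $F_w\phi_w$
come from $A(w)+A(w)^*$ and have even order, so the sign is constant on each
boundary curve. It does not depend on $w$, by continuity. It is the same on
all the curves, because $F_{w_1}\phi_{w_1}$ is a constant multiple of
$\omega$. We choose the sign of $\tilde\sigma$ so that
$F_w\phi_w=i|\phi_w|$ along $b\O$.

If $h$ is holomorphic at $w$, then $h\phi_w$ has residue $h'(w)$ there.
Neither $F_w\phi_w$ nor $f_w\phi_w$ has another pole in $\Obar$. Therefore
$$\rho_\kappa(w):=F_w'(w)=\frac1{2\pi}\int_{b\O}|\phi_w|,\qquad
\rho(w)=\frac1{2\pi}\int_{b\O}f_w\overline{F_w}\,|\phi_w|.$$
The function $\rho_\kappa$ is positive, rational, and real analytic on all
of $\O$. Subtracting, we obtain the basic identity
\begin{equation}
\rho_\kappa(w)-\rho(w)=\frac1{4\pi}\int_{b\O}|f_w-F_w|^2\,|\phi_w|.
\label{e3.2}
\end{equation}

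Let $U_\kappa$ be the open set of $w\in\O$ with $A(w)\subset\O^*$. It
contains $w_1$. For $w\in U_\kappa$, the function $F_w$ maps $\O$
holomorphically into the disc, so $\rho_\kappa(w)\le\rho(w)$, and
(\ref{e3.2}) gives $f_w=F_w$. This map has degree $g+1$ and leads back to
the same class $\kappa$. As $K$ has only finitely many square roots, $U$ is
a finite disjoint union of sets $U_\kappa$. On each of them (\ref{e2.1})
holds and $\rho$ is rational.

To reach (\ref{e1.1}) and (\ref{e1.2}) we need a primitive pair of Ahlfors
maps. If $g\le1$, then $\O$ is planar and Bell \cite{B1} provides one.
Suppose $g\ge2$ and fix $a\in\O$. Only finitely many proper subfields of the
function field contain $\C(f_a)$. Each consists of the functions that factor
through a map of $\Ohat$ onto a surface of smaller genus. The polar classes
of its elements of degree $g+1$ thus lie in a translate of a proper subtorus
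of the Jacobian. Since $\Ohat$ generates its Jacobian, $\kappa+b+\zeta$
avoids all these translates for $(b,\zeta)$ off a curve. For $b\in U_\kappa$
the polar class of $f_b$ is $\kappa+b+b^*$. Hence $f_a,f_b$ is a primitive
pair for some $b\in U_\kappa$.

We now construct a surface with $U\ne\emptyset$ in each topological type.
Let $\O'$ be a bounded plane domain whose boundary consists of $m$ disjoint
circles, and let $\nu$ be the harmonic measure of the outer circle. Choose
distinct points $b_1,\dots,b_k$ so near this circle that
$\sum\nu(b_j)>k-1$, and let
$$\O=\bigl\{(x,y):x\in\O',\ y^2=(x-b_1)\cdots(x-b_k)\bigr\}.$$
Each inner circle lifts to two curves, and $g+1=k+2m-2$ by
Riemann--Hurwitz. We get type $(p,2m-1)$ when $k=2p+1$ and type $(p,2m)$
when $k=2p+2$. Let $w=(b_1,0)$. By uniqueness, $f_w$ is odd in $y$. So
$f_w^2=H(x)$, where $H$ maps $\O'$ properly onto the disc, vanishes at every
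$b_j$, and has the same degree as $f_w$. The winding number of $H$ on the
outer circle is the sum of $\nu$ over the zeroes of $H$, so it is at least
$k$. On each inner circle $H$ has a continuous square root, so it winds at
least twice. Hence $\deg f_w\ge k+2m-2$ and $w\in U$. The case $m=1$ is
Yamada's example \cite{Y1}. This completes the proof of the next theorem.

\begin{thm}
\label{thm3}
On any finite Riemann surface, the set $U$ of points $w$ with
$\deg f_w=2p+n$ is a finite disjoint union of open sets, on each of which
formulas (\ref{e1.1}) and (\ref{e1.2}) hold. If $p=0$, then $U=\O$ and there
is just one such set. In every type $(p,n)$ there are surfaces with
$U\ne\emptyset$.
\end{thm}

\section{How smooth is the Carath\'eodory metric?}
\label{sec4}
The genus enters through the following form of van Kampen's obstruction to
planarity. Let $\O^{(2)}$ be the set of pairs of distinct points of $\O$.
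\begin{equation}
\parbox{0.8\textwidth}{\it If $p\ge1$, then every continuous function
$\Phi:\O^{(2)}\to\C$ with $\Phi(v,w)=-\Phi(w,v)$ has a zero.}
\label{e4.1}
\end{equation}
Indeed, take simple closed curves $\alpha$ and $\beta$ that meet at just one
point, near which they are the real and imaginary axes of a chart. The loop
$(\epsilon\cos\theta,i\epsilon\sin\theta)$ bounds the complement of a small
disc in the torus $\alpha\times\beta$, and this complement lies in
$\O^{(2)}$. So a nonvanishing $\Phi$ has winding number zero along the loop.
Moving the midpoint of each pair to the origin deforms the loop in
$\O^{(2)}$ to $(\xi,-\xi)$, where $\xi=\epsilon e^{-i\theta}/2$. There
$\Phi$ is odd and has odd winding number. This proves (\ref{e4.1}).

Now suppose that $p\ge1$ and that $U_\kappa$ is one of the nonempty sets of
\S\ref{sec3}. Applying (\ref{e4.1}) to $S(v,w)/(\sigma(v)\sigma(w))$ shows
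that $U_\kappa\ne\O$. Hence some round disc in a chart is contained in
$U_\kappa$ and has a boundary point $w_0\in\O-U_\kappa$. Let $w_s$ be the
point at signed distance $s$ from $w_0$ along the outward normal to the disc.
Then $\rho_\kappa(w_s)=\rho(w_s)$ for small $s\le0$. We shall find $c>0$ with
\begin{equation}
\rho_\kappa(w_s)-\rho(w_s)\ge cs^2\qquad\text{for small }s>0.
\label{e4.2}
\end{equation}

By continuity, $f_{w_0}=F_{w_0}$, and $A(w_0)$ lies in $\O^*\cup b\O$. At
least one point of $A(w_0)$ is on $b\O$, and those not on $b\O$ are poles of
$f_{w_0}$. Let $u=-\log|f_{w_0}|$, so that $u(z^*)=-u(z)$, and let
$\Gamma=\{u=\epsilon\}$ for a small regular value $\epsilon>0$. Suppose that
$h$ is meromorphic on $\Ohat$, has modulus one on $b\O$, and has no zeroes or
poles on $\Gamma$. Green's identity on the collar $\{0<u<\epsilon\}$ gives
\begin{equation}
J(h):=\sum_{0<u(x)<\epsilon}u(x)\operatorname{ord}_xh
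=\frac1{2\pi}\int_\Gamma\Bigl(u\,\frac{\dee\log|h|}{\dee n}
-\log|h|\,\frac{\dee u}{\dee n}\Bigr)|dz|.
\label{e4.3}
\end{equation}

Let $w$ be near $w_0$. Then $J(f_w)\ge0$, because $f_w$ has no poles in
$\O$. On the other hand,
$$J(F_w)=-\sum u(x),$$
summed over the points $x$ of $A(w)$ that are near $b\O$. This is because
such a point contributes as a pole of $F_w$ if it is in $\O$, and through the
zero $x^*$ if it is in $\O^*$. The sum is not empty. Its points are the roots
of Weierstrass polynomials with coefficients holomorphic in $w$, so $J(F_w)$
is harmonic in $w$. It is positive on $U_\kappa$ and zero at $w_0$. By the
Hopf lemma, $J(F_{w_s})\le-c_1s$ for some $c_1>0$ and all small $s>0$.

Let $\Gamma'\subset\O$ be a compact neighborhood of $\Gamma$ on which
$f_{w_0}\ne0$. As $w\to w_0$, both $f_w$ and $F_w$ tend to $f_{w_0}$
uniformly on $\Gamma'$. The integral in (\ref{e4.3}) and Cauchy estimates
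therefore give, for $w=w_s$,
$$c_1s\le J(f_w)-J(F_w)\le C\sup_{\Gamma'}|f_w-F_w|.$$
Now $\phi_w$ stays away from zero on $\Gamma'$, and the differential
$$(f_w-F_w)^2\phi_w=f_w^2\phi_w-2f_wF_w\phi_w-\phi_w^\#$$
is holomorphic on $\Obar$. Its size on $\Gamma'$ is controlled by its $L^1$
norm on the boundary, so
$$\sup_{\Gamma'}|f_w-F_w|^2\le C'\int_{b\O}|f_w-F_w|^2\,|\phi_w|.$$
Together with (\ref{e3.2}), this proves (\ref{e4.2}).

Since $\rho_\kappa$ is real analytic, $\rho$ is not twice differentiable at
$w_0$. Nor can $\rho^2$ be rational, for it would then equal $\rho_\kappa^2$
on all of $\O$. So the regularity in Theorem~\ref{thm2} cannot be raised to
$C^2$.

\begin{thm}
\label{thm4}
Suppose that $\O$ has genus $p\ge1$ and that some Ahlfors map of $\O$ has
degree $2p+n$. Then the Carath\'eodory metric is not $C^2$, the function
$\rho^2$ is not rational, and no formula (\ref{e1.2}) holds on all of $\O$.
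There are such surfaces in every type $(p,n)$ with $p\ge1$.
\end{thm}

The theorem applies to every nonplanar surface with hyperelliptic double,
and in particular to every torus with one hole. Indeed, the hyperelliptic
involution commutes with the reflection, and if it exchanged $\O$ and $\O^*$
then $\O$ would embed in the sphere. So $\O$ is a two sheeted cover of a
disc, which is the case $m=1$ of the construction in \S\ref{sec3}.

\section{The rational formula almost never holds}
\label{sec5}
We now drop the assumption that $U\ne\emptyset$. Let $p\ge1$, so that
$g\ge2$. Call $\O$ {\it general\/} if
\begin{enumerate}
\item every endomorphism of the Jacobian of $\Ohat$ is multiplication by an
integer, and
\item $h^0(K-2L)=0$ whenever $L$ is the polar class of a nonconstant
meromorphic function on $\Ohat$.
\end{enumerate}
These conditions hold outside countably many proper analytic subsets of the
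Teichm\"uller space of genus $g$. For the first, see Koizumi \cite{Ko}. The
second follows from the Gieseker--Petri theorem \cite{Gi} and the base point
free pencil trick \cite[p.~126]{ACGH}. Doubling embeds the Teichm\"uller
space of type $(p,n)$ as a totally real, real analytic submanifold of the
maximal dimension $3g-3$. Such a submanifold meets each proper analytic subset
in a set of measure zero. So almost every surface of type $(p,n)$ is general.

Suppose that $\O$ is general and that (\ref{e2.1}) holds for $w$ in a
nonempty open set $W$. For $(w,\zeta)$ off a curve, $R(\cdot,w,\zeta)$ is a
holomorphic family of maps of $\Ohat$ to the sphere, of a fixed degree $d$.
Its polar class $L$ defines a rational map of $\Ohat^2$ into a translate of
the Jacobian. Such a map is everywhere holomorphic and is a sum of maps of the
two factors, each of which comes from an endomorphism of the Jacobian (see
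\cite[\S\S4.9, 11.4]{BL}). By condition (1),
$$L=L_0+kw+l\zeta$$
for some integers $k$ and $l$ and a fixed class $L_0$.

For a fixed class $N$ and a fixed $m\ge0$, the Wronskian of a basis of
sections shows that $h^0(N-mw)=\max(h^0(N)-m,0)$ for all but finitely many
$w$. Let $M=N-mw+j\zeta$, with $m\ge1$ and $j$ fixed. It follows that
\begin{equation}
h^0(M+w)=h^0(M)\quad\text{implies}\quad h^0(M+w)=0
\label{e5.1}
\end{equation}
for $(w,\zeta)$ off a curve, since the exceptional set is constructible and
is finite for each $\zeta$. By Riemann--Roch, the hypothesis in (\ref{e5.1})
says that some section of $K-M$ does not vanish at $w$. We apply this with
$\zeta=w^*$, choosing $w\in W$ to avoid the exceptional curves.

If $k\ge1$, take $M=K-L$. A polar class has no base points, so
$h^0(K-L)=0$. Then $d=h^0(L)+g-1\ge g+1$, and $W$ meets $U$.

If $k\le0$, take $M=2L-2w-2w^*$. By (\ref{e2.2}), $K-M$ is the class of the
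effective divisor $E$, which does not contain $w$. Hence $h^0(2L-w-2w^*)=0$,
and so $h^0(2L)\le3$.

Neither case is possible when $W=\O$. In the first, differentiating
(\ref{e2.1}) at $z=w$ shows that $\rho^2$ is rational, contrary to
Theorem~\ref{thm4}. In the second, semicontinuity gives $h^0(2L)\le3$ for
all $(w,\zeta)$ off a curve. The poles of $\dee R/\dee w$ and
$\dee R/\dee\zeta$, as functions of $z$, are bounded by those of $R^2$. So
these derivatives are linear combinations of $1$, $R$, and $R^2$ with
coefficients independent of $z$. Riccati equations preserve cross ratios,
and therefore the maps $R(\cdot,w,\zeta)$ are M\"obius transformations of one
another and have the same critical points. One of these points, $x$, lies in
$\O$, since $\O$ is not simply connected. Then $f_w'(x)=0$ for a dense set of
$w$, and by continuity for $w=x$. This is absurd.

When $n$ is even we can say more. Now $g$ is odd, and condition (2) shows
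that $h^0(2L)=2d-g+1$ is even. This number is at least three, so the second
case cannot occur for any $W$. Thus $W$ must meet $U$.

We claim that $U$ is not dense. Let $w\in\O$ lie in the closure of
$U_\kappa$. Then $f_w=F_w$, and $\omega_\kappa=F_w\phi_w/\rho_\kappa(w)$ is
positive at $w$. Its zero divisor is $A(w)+A(w)^*$, which contains the divisor
$D$ of (\ref{e2.2}). Suppose $w$ is also in the closure of $U_{\kappa'}$. The
differential $(\omega_\kappa-\omega_{\kappa'})/f_w$ has at most one pole, a
simple one at $w$, and so it has none. Hence the holomorphic differential
$\omega_\kappa-\omega_{\kappa'}$ vanishes on $w+D$, and by symmetry on
$w^*+D^*$. By condition (2) it is zero. Since $A(w)$ lies in $\O^*\cup b\O$,
it is determined by $A(w)+A(w)^*$, and we conclude that $\kappa=\kappa'$. So
the finitely many sets $U_\kappa$ have disjoint closures in $\O$. None of them
is dense, by (\ref{e4.2}). Since $\O$ is connected, the claim follows, and we
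have proved the following theorem.

\begin{thm}
\label{thm5}
Let $p\ge1$ and $n\ge1$. On every general surface of type $(p,n)$, and hence
on almost every one, the Ahlfors maps admit no global formula (\ref{e2.1}),
and in particular no formula (\ref{e1.1}). If $n$ is even, then
$\O-\overline U$ is nonempty, and no such formula holds on any nonempty open
subset of it.
\end{thm}

Thus the algebraic dependence in Theorem~\ref{thm2} cannot be improved even to
piecewise rational dependence.

\section{Recognizing planar surfaces by their extremal maps}
\label{sec6}
For $(v,w)\in\O^{(2)}$, let $f_{v,w}$ be the map of $\O$ into the disc for
which $f_{v,w}(w)=-f_{v,w}(v)$ is positive and maximal. It realizes the
Carath\'eodory distance between $v$ and $w$. It is the map $h$ of Ahlfors's
theorem followed by an automorphism of the disc, so it is unique, and
$f_{w,v}=-f_{v,w}$. The argument of \S\ref{sec2} shows that $f_{v,w}(z)$ is
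semialgebraic. A $C^\infty$ semialgebraic function is real analytic
\cite[Proposition~8.1.8]{BCR}, so for the families $f_w(z)$ and $f_{v,w}(z)$
the two kinds of smoothness are the same.

We need to follow the zeroes of an analytic family even when they reach the
boundary. Let $X$ be a connected real analytic manifold. Suppose that
$F_x(z)$ is real analytic on $X\times\O$, and that each $F_x$ is a proper
holomorphic map onto the disc of degree at most $g+1$. We claim that {\it
there is a continuous family $Z(x)$ of effective divisors of constant degree
in $\Obar$ whose part in $\O$ is the zero divisor of $F_x$, and which lies
entirely in $\O$ for $x$ in a dense open set.}

Near a given parameter, $F$ extends holomorphically to $X'\times\Delta$,
where $X'$ is a complex polydisc and $\Delta$ is a small disc in $\O$. Let
$e_1,\dots,e_m$ be a basis of the space $V$ of \S\ref{sec2}. For real $x$, the
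$2m$ functions $e_j$ and $F_xe_j$ are linearly dependent. So the minors of
order $2m$ of their matrix of Taylor coefficients in $z$ vanish for real $x$,
and hence on $X'$. This yields a nontrivial linear relation with coefficients
holomorphic on $X'$. Solving it for $F$ extends $F$ meromorphically to
$X'\times\Ohat$. The polar divisor of the extension misses $X'\times\Delta$,
so it contains no fiber $\{x\}\times\Ohat$, and it cuts out a continuous
family of divisors $P(x)$. The indeterminacy set has codimension two, so it
projects to a proper analytic subset of $X'$. For real $x$ outside this
subset, $P(x)$ is the polar divisor of $F_x$, and $Z(x):=P(x)^*$ is its zero
divisor. By continuity, these local definitions agree and $Z(x)\subset\Obar$
for all real $x$. Hurwitz's theorem identifies the part of $Z(x)$ in $\O$, and
the claim is proved.

Suppose now that $f_{v,w}(z)$ is real analytic, and apply the claim with
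$X=\O^{(2)}$. We have $Z(v,w)=Z(w,v)$ on a dense set, and so everywhere. Fix
$z_0\in\O$ and a function $\mu$, holomorphic on $\Obar$, whose only zero there
is a simple one at $z_0$. The quotient
$$f_{v,w}(z)\Big/\prod_{x\in Z(v,w)}\bigl(\mu(z)-\mu(x)\bigr)$$
is holomorphic and zero free on a fixed small disc about $z_0$. By the Cauchy
formula, its value $\Phi(v,w)$ at $z_0$ is continuous on $\O^{(2)}$. It is
also antisymmetric and nonvanishing. By (\ref{e4.1}), $p=0$.

Conversely, let $p=0$. Then $h$ has degree exactly $g+1$, and its zero divisor
$v+D$ is continuous in $(v,w)$ by Hurwitz's theorem. We have
$\dv\omega=D+D^*-w-w^*$ and $v+D\sim v^*+D^*$, so
$$2D\sim K+w+w^*+v^*-v.$$
Doubling is a covering map of the Jacobian, and hence the class of $D$ is real
analytic in $(v,w)$. The proof of (\ref{e3.1}) gives $h^0(D^*-w)=0$, so
$h^0(D)=1$ and the Abel map is biholomorphic near $D$. Thus $D$ is real
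analytic as a point of the symmetric product. Now $-\log|h|$ is the sum of the
Green's functions with poles at the points of $v+D$, and $h(w)>0$. It follows
that $h$ is real analytic in $(z,v,w)$ away from its zeroes, and then
everywhere by the Cauchy formula. The same holds for $f_{v,w}$, and we arrive
at a characterization with no exceptional surfaces.

\begin{thm}
\label{thm6.1}
On every finite Riemann surface, the extremal maps $f_{v,w}(z)$ for the
Carath\'eodory distance form a semialgebraic family. This family is $C^\infty$
on $\O^{(2)}\times\O$ if and only if $\O$ is planar, and in that case it is
real analytic.
\end{thm}

Finally, suppose that $n=1$ and that the Ahlfors maps $f_w(z)$ form a real
analytic family. Write $Z(w)=w+D(w)$ for the divisors given by the claim, and
let $d$ be their degree. We first check that, in a fixed smooth metric on
$\Ohat$, the distance from $w$ to $D(w)$ is bounded below by some $\delta>0$.
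For $w$ in a compact set this follows from $f_w'(w)\ne0$.

Near $b\O$, use a chart in which $z^*=\bar z$ and $\O$ is the upper half. Let
$\omega_0$ be the integral from $\bar w$ to $w$, in the second variable, of a
fundamental bidifferential of $\Ohat$, that is, one whose only singularity is
$dz\,d\zeta/(z-\zeta)^2$ on the diagonal \cite[Chapter~II]{Fa}. Then
\begin{equation}
\frac{\omega_0}{w-\bar w}=\Bigl(\frac1{(z-w)(z-\bar w)}+O(1)\Bigr)dz
\label{e6.1}
\end{equation}
in the chart, and the left side is bounded elsewhere. With $\omega$ as in
(\ref{e2.2}), the differential $\eta=\omega-\omega_0$ is holomorphic on
$\Ohat$, and $\|\eta\|=O(|w-\bar w|)$. Otherwise, along some sequence of
points $w$ tending to a boundary point, $\omega/(i\|\eta\|)$ would converge
away from that point to a nonzero holomorphic differential that is nonnegative
along $b\O$, contrary to Cauchy's theorem. Hence $\omega$ also satisfies
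(\ref{e6.1}) and has no zeroes within a fixed distance of $w$. This gives the
bound for a dense set of $w$, and so for all $w$.

As $w$ runs over a loop in $\O$, the divisor $Z(w)$ sweeps out a cycle
$\gamma$ in $\Obar$. Since $Z(w)\sim Z(w)^*$, Abel's theorem shows that every
holomorphic differential has the same period on $\gamma$ and on $\gamma^*$,
so these cycles are homologous in $\Ohat$. Because $n=1$, the group
$H_1(\Ohat)$ is the direct sum of the first homology groups of the two halves.
Hence $\gamma$ is homologous to zero in $\Obar$. In other words, $D$ acts as
$-1$ on the first homology, which has rank $2p$.

Let $j:\Obar\to\O$ be homotopic to the identity and move each point by less
than $\delta$. Then no point $w\in\Obar$ belongs to $D(j(w))$. Maxwell's
Lefschetz theorem \cite{M} concerns a continuous map from a finite polyhedron
to one of its symmetric products. It says that some point belongs to its own
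image whenever the alternating sum of the traces on homology is nonzero. If
$p\ge1$, then $d\ge2$, and for $D\circ j$ this sum is $(d-1)+2p>0$. The
contradiction gives our last theorem.

\begin{thm}
\label{thm6.2}
Suppose that $\O$ is a finite Riemann surface with one boundary curve. The
family of Ahlfors maps $f_w(z)$ is $C^\infty$ on $\O\times\O$ if and only if
$\O$ is simply connected.
\end{thm}

Some cases are not settled here. I do not know whether (\ref{e2.1}) can hold
on a nonplanar surface that is not general and has no Ahlfors map of maximal
degree. Nor do I know whether Theorem~\ref{thm6.2} extends to $n\ge2$, with
``planar'' in place of ``simply connected,'' or whether the metric fails to be
$C^2$ on every nonplanar surface. It would also be good to know the true
algebraic degree of $\rho^2$, which I expect to be well below $8^g$.

\end{document}
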